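# A short proof of the Kedlaya–Liu theorem on families of (φ,Γ)-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya and Liu proved that a family of $(\varphi,\Gamma)$-modules over the Robba ring which is étale at a rigid point comes, near that point, from a unique family of Galois representations. We give a proof that never constructs an étale model of the family. A geometric series on one closed annulus produces the representation, and Krull's intersection theorem identifies its $(\varphi,\Gamma)$-module with the given one.

## 1. Introduction

Let $K/\mathbb Q_p$ be finite. Put $H_K=\mathrm{Gal}(\overline K/K(\mu_{p^\infty}))$ and $\Gamma=G_K/H_K$. For an affinoid $\mathbb Q_p$-algebra $S$, an *$S$-linear representation* is a finite projective $S$-module with a continuous linear action of $G_K$. Write $D=D^\dagger_{\mathrm{rig},K}$ for the Berger–Colmez functor.

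**Theorem 1** (Kedlaya–Liu [KL, Theorem 0.2]). *Let $S$ be an affinoid $\mathbb Q_p$-algebra and $M$ a family of $(\varphi,\Gamma)$-modules over $S\widehat\otimes\mathbf B^\dagger_{\mathrm{rig},K}$. Suppose that $M_x$ is étale for some $x\in\operatorname{Sp}S$. Then there are an affinoid neighbourhood $\operatorname{Sp}B$ of $x$ and a $B$-linear representation $V_B$ with $D(V_B)\cong M_B$. This property determines $V_B$ up to isomorphism.*

The algebra $S$ need not be reduced, and there is no condition on the residue field $k(x)$.

**Previous proofs.** The proof in [KL] has five steps.

1. Enlarge the coefficients so that $k(x)\subset S$, and enlarge $K$ so that the residual representation is trivial. Both extensions are later undone by descent.
2. Use Lütkebohmert's theorem to make $M$ free on a closed annulus.
3. Construct an étale model near $x$ by a nonlinear iteration on truncated Laurent series (Lemma 7.3 and Theorem 7.4, from [Li2]).
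4. Prove that étale models are unique in families, so that $\Gamma$ acts on the model (Lemma 6.4 and Proposition 6.5).
5. Trivialize Frobenius on the model by a second nonlinear iteration (Lemma 5.1 and Theorem 5.2).

Liu [Li2] treats other slopes, and Hellmann [Hel] treats reduced adic spaces. Both also construct integral models, and I know of no earlier proof of Theorem 1 that avoids them. More recent tools include the comparison of families with equivariant bundles on the Fargues–Fontaine curve, proved by Tate–Sen descent ([EGH, §5.1], [Mi1]), and Mikami's convergent versal deformations [Mi2]. We need neither.

**What is new.** The theorem is not new; the contribution is the proof. Steps 1–4 disappear, and step 5 becomes a geometric series (Lemma 4). Two observations make this possible.

- Over the perfect period ring of one closed annulus, $1-\varphi$ is surjective with a bound independent of the coefficient algebra. So Frobenius can be trivialized near $x$ without any integrality.
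- Whether the resulting isomorphism descends to the Robba ring is a matter of the vanishing of certain elements of $S$. This can be tested on the Artinian quotients $S/\mathfrak m_x^k$, where the classical theory applies.

The only $p$-adic Hodge theory in families that we quote is the construction of $D$, which is needed to state the theorem. Section 6 is a complement on the other theorem in the introduction of [KL], concerning residue discs.

**Credit.** Lemma 3 is a quantitative form of the known cohomology of the structure sheaf of the Fargues–Fontaine curve [FF]. We prove it directly, with a digit-by-digit estimate like that of [KL, Lemma 5.1]. Approximating on one annulus and spreading out by Frobenius is a method from [Ke1, §6.1]; see [KL2, §7] for geometric families. Testing membership in a period ring at points of the base appears in [BC] and [Hel], and the use of Artinian points in [Bel].

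## 2. Setting and quoted results

### Banach spaces

All norms are ultrametric, and algebra norms are submultiplicative. Completed tensor products are over $\mathbb Q_p$ and carry the tensor norm. Matrices carry the maximum norm.

Every $\mathbb Q_p$-Banach space is topologically isomorphic to a space $c_0(\Sigma)$ of null families, and every closed subspace has a closed complement [Sch, §10]. We have $E\widehat\otimes c_0(\Sigma)=c_0(\Sigma,E)$, so elements of this space have *coordinates* in $E$. For $S$ affinoid, the open mapping theorem shows that $c_0(\Sigma,-)$ is exact on finite $S$-modules and agrees there with $-\otimes_S c_0(\Sigma,S)$.

### Period rings

See [Ber] and [Col] for the following. Let $C=\mathbb C_p^\flat$, a complete algebraically closed field of characteristic $p$, normalized by $|\epsilon-1|=1/p$. For $y=\sum_{k\gg-\infty}p^k[y_k]\in W(C)[1/p]$ and $t>0$, put
$$|y|_t=\sup_k\,p^{-k}|y_k|^{1/t}.$$
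Let $\mathcal W$ be the subring on which all the $|\cdot|_t$ are finite. They are $G_K$-invariant algebra norms on $\mathcal W$, and $|\varphi(y)|_{pt}=|y|_t$.

For $I=[a,b]$, let $\widetilde{\mathcal R}^I$ be the completion of $\mathcal W$ for $\max(|\cdot|_a,|\cdot|_b)$. The group $G_K$ acts continuously on it, and $\varphi:\widetilde{\mathcal R}^I\to\widetilde{\mathcal R}^{pI}$ is an isomorphism.

Endpoints of intervals will always be powers of $p$ that are large in terms of $K$. The closure $\mathcal R^I$ of $\mathbf B_K^{\dagger,a}$ in $\widetilde{\mathcal R}^I$ is then fixed by $H_K$. It is the ring of functions on a closed annulus $X^I$, with coordinate $T$, over a finite unramified extension $K_0'$ of $\mathbb Q_p$. The Robba ring is
$$\mathcal R=\mathbf B^\dagger_{\mathrm{rig},K}=\bigcup_t\mathcal R^{[t,\infty)}.$$
Its subrings of series with bounded and with integral coefficients are $\mathbf B_K^\dagger$ and $\mathbf A_K^\dagger$. The normalized trace of $\varphi$ is an operator $\psi$ on $\mathcal R$ with
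$$\psi\varphi=\mathrm{id},\qquad \psi(\mathcal R^{[pt,\infty)})\subset\mathcal R^{[t,\infty)}.$$

### Families

A *family* over $S$, *defined at $s$*, is a vector bundle $M$ of constant rank on $\operatorname{Sp}S\times X^{[s,\infty)}$, with an isomorphism $\varphi^*M\cong M$ over $[ps,\infty)$ and a commuting continuous semilinear action of $\Gamma$. Families and their morphisms are taken up to increasing $s$. The sections $M^I$ over a closed interval form a finite projective $S\widehat\otimes\mathcal R^I$-module.

For $S=\mathbb Q_p$ these bundles are free [Ke2, Theorem 3.4.1], so families are the usual $(\varphi,\Gamma)$-modules over $\mathcal R$. Such a module is *étale* if the matrix of $\varphi$ in some basis is invertible over $\mathbf A_K^\dagger$.

Call an ideal $J\subset S$ *cofinite* if $\dim_{\mathbb Q_p}S/J<\infty$. We then regard $M/J=M/JM$ as a $(\varphi,\Gamma)$-module over $\mathcal R$ by forgetting the coefficients. This applies in particular to $M_x$.

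### Quoted results

**(A) The functor $D$** [BC, Théorème 4.2.9]. The family $D(V)$ is functorial in $V$ and compatible with base change. Its reductions modulo cofinite ideals are étale. For $I=[a,b]$ with $a$ large, there are natural isomorphisms
$$D(V)^I\otimes_{S\widehat\otimes\mathcal R^I}(S\widehat\otimes\widetilde{\mathcal R}^I)\cong V\otimes_S(S\widehat\otimes\widetilde{\mathcal R}^I)$$
compatible with $\varphi$ and $G_K$. (In [BC], $V$ has a free stable lattice. The definition is extended to all $V$ in [KL, Definition 3.12], but our existence proof does not need this extension; see Remark 6.)

**(B) The classical equivalence** (Fontaine, Cherbonnier–Colmez, Kedlaya; see [Li1, Theorem 1.3]). For $S=\mathbb Q_p$, the functor $D$ is an equivalence onto the étale $(\varphi,\Gamma)$-modules over $\mathcal R$.

**(C) Extensions.** An extension of étale $(\varphi,\Gamma)$-modules over $\mathcal R$ is étale.

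Fact (C) does not require the slope filtration theorem. The elementary [Ke3, Proposition 1.2.6] says that $v\mapsto v-G\varphi(v)$ is bijective on $(\mathcal R/\mathbf B_K^\dagger)^n$ for every $n\times n$ matrix $G$ over $\mathbf A_K^\dagger$. An extension has Frobenius matrix $\left(\begin{smallmatrix}F_1&Y\\0&F_2\end{smallmatrix}\right)$ with $F_1,F_2$ invertible over $\mathbf A_K^\dagger$. A unipotent change of basis replaces $Y$ by $Y+F_1\varphi(Z)-ZF_2$, which is therefore bounded for a suitable $Z$. Multiplying the second block of basis vectors by a power of $p$ makes it integral.

### One annulus

Fix $s$ and put
$$I=[s,ps],\qquad A=\widetilde{\mathcal R}^{[s,ps]},\qquad A'=\widetilde{\mathcal R}^{[ps,ps]},\qquad A_S=S\widehat\otimes A,\qquad A'_S=S\widehat\otimes A'.$$
There are two ring maps $A\to A'$, both of norm at most $1$. One is restriction, which we omit from the notation. The other, written $\varphi$, is restriction to $[s,s]$ followed by Frobenius.

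**Definition 2.** For a family $M$ defined at $s$, put $\widetilde M=M^I\otimes_{S\widehat\otimes\mathcal R^I}A_S$. It carries a continuous diagonal action of $G_K$. Restriction and $\varphi$ give two maps $\widetilde M\to\widetilde M\otimes_{A_S}A'_S$. Put
$$\mathbb V(M)=\{v\in\widetilde M:\varphi(v)=v\}.$$

Frobenius carries these data at $s$ bijectively and $G_K$-equivariantly onto the data at $ps$. Hence $\mathbb V(M)$ does not depend on $s$. Neither does the bijectivity of the natural map $\mathbb V(M)\otimes_SA_S\to\widetilde M$.

## 3. Trivializing Frobenius

**Lemma 3.** *Let $E$ be a $\mathbb Q_p$-Banach space and let $c>1$. The map $1-\varphi:E\widehat\otimes A\to E\widehat\otimes A'$ has kernel $E$, and every $y$ in the target has a preimage of norm at most $c|y|$.*

*Proof.* We first show that for $y\in\mathcal W$ there is $u\in\mathcal W$ with
$$u-\varphi(u)=y,\qquad |u|_A\le|y|_{A'}.\tag{1}$$
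For $a\in C$, the equation $b-b^p=a$ has a root with $\max(|b|,|b|^p)=|a|$. Indeed, the Newton polygon gives a root with $|b|=|a|$ if $|a|<1$, and with $|b|=|a|^{1/p}$ otherwise.

If $y\equiv p^k[a]\pmod{p^{k+1}W(C)}$, choose such a root $b$ and put $u_k=p^k[b]$. Then $|u_k|_t\le|y|_t$ and $|\varphi(u_k)|_t\le|y|_t$ for all $t>0$. The remainder $y-u_k+\varphi(u_k)$ lies in $p^{k+1}W(C)$, and each of its norms is at most that of $y$. Repeat with the remainder.

The $p$-adic sum $u=\sum_{j\ge k}u_j$ satisfies $u-\varphi(u)=y$. It is a Teichmüller expansion, so $|u|_t\le|y|_t$ and $|\varphi(u)|_t\le|y|_t$ for all $t$. Since $|u|_A=\max(|\varphi(u)|_{ps},|u|_{ps})$, this proves (1).

By density of $\mathcal W$ and the definition of the tensor norm, any $y\in E\widehat\otimes A'$ is a sum $\sum e_i\otimes y_i$ with $y_i\in\mathcal W$, where the numbers $|e_i||y_i|_{A'}$ tend to $0$ and are at most $c|y|$. Applying (1) to each $y_i$ gives the required preimage.

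Finally, let $z\in A$ satisfy $\varphi(z)=z$, and write $z=\lim z_n$ with $z_n\in\mathcal W$. By (1) there are $w_n\in\mathcal W$ with $(1-\varphi)w_n=(1-\varphi)z_n$ and $w_n\to0$ in $A$. Then $z_n-w_n\in W(C)[1/p]^{\varphi=1}=\mathbb Q_p$, so $z\in\mathbb Q_p$. For general $E\cong c_0(\Sigma)$, apply this to each coordinate. ∎

**Lemma 4.** *Let $S$ be a commutative $\mathbb Q_p$-Banach algebra and let $F\in\mathrm M_d(A'_S)$ satisfy $|F-1|<1$. Then $F\varphi(U)=U$ for some $U\in\mathrm{GL}_d(A_S)$.*

*Proof.* Choose $q$ with $|F-1|<q<1$. Put $U_0=1$, and use Lemma 3 to choose $U_{n+1}$ with
$$(1-\varphi)U_{n+1}=(F-1)\varphi(U_n),\qquad|U_{n+1}|\le q|U_n|.$$
The sum $U=\sum U_n$ converges, and it is invertible because $|U-1|<1$. It satisfies $(1-\varphi)U=(F-1)\varphi(U)$, that is, $U=F\varphi(U)$. ∎

By (A) and Lemma 3, every $S$-linear representation $V$ satisfies, naturally in $V$,
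$$\widetilde{D(V)}=V\otimes_SA_S=V\widehat\otimes A,\qquad\mathbb V(D(V))=V.\tag{2}$$
By (B), it follows that $\mathbb V$ is fully faithful on étale $(\varphi,\Gamma)$-modules $N$ over $\mathcal R$, and that these satisfy
$$\widetilde N=\mathbb V(N)\otimes_{\mathbb Q_p}A.\tag{3}$$

## 4. Descent to the Robba ring

**Lemma 5.** *Let $M,N$ be families over $S$ defined at $s$, and let $\alpha:\widetilde M\to\widetilde N$ be an $A_S$-linear isomorphism commuting with $\varphi$ and $G_K$. Let $\mathcal J$ be a set of cofinite ideals $J$ for which $M/J$ and $N/J$ are étale. If a map of affinoid algebras $S\to B$ kills $\bigcap_{J\in\mathcal J}J$, then $M_B\cong N_B$.*

*Proof.* **Modulo $J$.** Fix $J\in\mathcal J$. By full faithfulness, the map $\mathbb V(M/J)\to\mathbb V(N/J)$ induced by $\alpha$ comes from a morphism $f:M/J\to N/J$ over $\mathcal R$.

This morphism is defined over all of $[s,\infty)$, whatever $J$ is. To see this, choose bases over $\mathcal R^{[s,\infty)}$. The Frobenius matrices $F_M,F_N$ are invertible over $\mathcal R^{[ps,\infty)}$. The matrix $H$ of $f$ satisfies $F_N\varphi(H)=HF_M$, so
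$$H=\psi(F_N^{-1}HF_M).$$
Thus if $H$ is defined over $[pt,\infty)$ with $t\ge s$, it is defined over $[t,\infty)$. After finitely many steps we reach $s$.

By (3), $f$ and $\alpha\bmod J$ agree on a spanning set of $\widetilde{M/J}$. Hence $\alpha\bmod J$ carries $(M/J)^I$ into $(N/J)^I$.

**Over $B$.** Write $A=\mathcal R^I\oplus Q$ as Banach spaces, with $Q\cong c_0(\Sigma)$. For $m\in M^I$ and an $S\widehat\otimes\mathcal R^I$-linear form $\lambda$ on $N^I$, consider
$$\lambda(\alpha(m))\in A_S=(S\widehat\otimes\mathcal R^I)\oplus c_0(\Sigma,S).$$
By the first step, the coordinates of its second component lie in every $J\in\mathcal J$. They therefore vanish in $B$. As $N^I$ is finite projective, this shows that $\alpha(M_B^I)\subset N_B^I$.

The same argument applies to $\alpha^{-1}$. So $\alpha$ restricts to a $\Gamma$-equivariant isomorphism $g:M_B^I\to N_B^I$.

**Gluing.** Pulling $g$ back by $\varphi^n$ gives an isomorphism over $p^nI$ for each $n\ge0$. Consecutive ones agree on their common circle, because $\alpha$ commutes with $\varphi$. The annuli $X^{p^nI}$ cover $X^{[s,\infty)}$ admissibly, so these maps glue to an isomorphism of families. ∎

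## 5. Proof of Theorem 1

Uniqueness follows from (2), which forces $V_B\cong\mathbb V(M_B)$.

For existence, let $\mathfrak m=(f_1,\dots,f_r)$ be the maximal ideal of $x$. To *shrink* means to replace $S$ by
$$S\langle Z_1,\dots,Z_r\rangle/(p^nZ_i-f_i)_i$$
with its quotient norm, for some large $n$. This defines an affinoid neighbourhood of $x$, on which the $f_i$ still generate the ideal of $x$. The map from $S$ does not increase norms, and the new norm satisfies $|f_i|\le p^{-n}$.

So shrinking makes any given element of $\mathfrak m$, $\mathfrak mA_S$ or $\mathfrak mA'_S$ as small as we like. In particular, it makes any given element of $1+\mathfrak m$ or $1+\mathfrak mA_S$ a unit.

**Step 1: lift a fixed basis.** Let $d$ be the rank of $M$. By (3), a $k(x)$-basis of $\mathbb V(M_x)$ is a $\varphi$-fixed basis of $\widetilde M/\mathfrak m\widetilde M$ over $k(x)\otimes A$. Lift it to a row $e=(e_1,\dots,e_d)$ of elements of $\widetilde M$.

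By Nakayama's lemma, $\widetilde M/\sum A_Se_i$ is killed by an element of $1+\mathfrak mA_S$. After shrinking, $e$ therefore generates the rank $d$ projective module $\widetilde M$, and so is a basis. Write $\varphi(e)=eF$. The entries of $F-1$ lie in $\mathfrak mA'_S$, so after shrinking again we have $|F-1|<1$.

**Step 2: the representation.** Take $U$ from Lemma 4. Then $\varphi(eU)=eF\varphi(U)=eU$, so $eU$ is a fixed basis of $\widetilde M$. By Lemma 3, $V=\mathbb V(M)$ is the free $S$-module on $eU$, and
$$\widetilde M=V\otimes_SA_S.$$
The action of $G_K$ on $\widetilde M$ commutes with $\varphi$, so it preserves $V$. It is continuous on $V$, because $S$ is a closed subspace of $A_S$. Thus $V$ is an $S$-linear representation.

**Step 3: its $(\varphi,\Gamma)$-module.** Increase $s$ so that $D(V)$ is defined at $s$. Step 2 and (2) give an isomorphism $\widetilde M\cong\widetilde{D(V)}$ commuting with $\varphi$ and $G_K$.

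For each $k$, the module $D(V)/\mathfrak m^k$ is étale by (A). The module $M/\mathfrak m^k$ has a finite filtration with quotients $(\mathfrak m^j/\mathfrak m^{j+1})\otimes_{k(x)}M_x$. These are direct sums of copies of $M_x$, so $M/\mathfrak m^k$ is étale by (C).

By Krull's intersection theorem, $\bigcap_k\mathfrak m^k$ is killed by an element of $1+\mathfrak m$. It therefore maps to zero under one more shrinking $S\to B$. Lemma 5 with $\mathcal J=\{\mathfrak m^k\}_{k\ge1}$ gives
$$M_B\cong D(V)_B=D(V\otimes_SB).\qquad∎$$

**Remark 6.** One can shrink after Step 2 so that $V$ has a free stable lattice, as assumed in [BC]. Lift a basis of a stable lattice in $V_x$; after shrinking, this is a basis of $V$. The matrix entries of $G_K$ in this basis form a compact set, so each lies within distance $1$ of one of finitely many entries $c_1,\dots,c_l$. We have $|c_i(x)|\le1$. Over the neighbourhood $S\langle c_1,\dots,c_l\rangle$ of $x$, all the entries have norm at most $1$.

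## 6. Complement: residue discs

Let $(R,\mathfrak n)$ be a complete noetherian local domain of characteristic $0$, with finite residue field of characteristic $p$. Theorem 0.1 of [KL] asserts an equivalence between representations and étale $(\varphi,\Gamma)$-modules over the Banach algebra $R[1/p]$.

If continuity refers to the Banach topology, $D$ is not essentially surjective. Take $K=\mathbb Q_p$, $R=\mathbb Z_p[[Y]]$, and the rank one module with $\varphi(e)=(1+Y)e$ and $\gamma(e)=e$. Suppose it came from a character $\chi$, and let $\sigma\in G_K$ lift arithmetic Frobenius. Specializing at all $Y\in p\mathbb Z_p$ shows that $\chi(\sigma)=(1+Y)^{-1}$. But $\sigma^{n!}\to1$, whereas $(1+Y)^{n!}\not\equiv1\pmod p$ for every $n$.

One should therefore use the $\mathfrak n$-adic topology. We prove the statement on the generic fibre of $\operatorname{Spf}R$ and over the Robba ring. This is the consequence for residue discs drawn in [KL]; compare also Hellmann's theorem on tubes [Hel].

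Let $\Lambda$ be the ring of Laurent series in $T$ over $R\otimes_{\mathbb Z_p}\mathcal O_{K_0'}$ that converge $p$-adically on some $X^{[t,\infty)}$. As in [KL], an étale $(\varphi,\Gamma)$-module over $R[1/p]\widehat\otimes\mathbf B_K^\dagger=\Lambda[1/p]$ is a finite projective $(\varphi,\Gamma)$-module $M=N[1/p]$, where $N$ is a stable finite $\Lambda$-submodule with $\varphi^*N\cong N$. We do not assume that $N$ is projective.

**Theorem 7.** *Let $M$ be such a module, and let $R\to B$ be an $\mathfrak n$-adically continuous homomorphism to an affinoid algebra. Then the induced family $M_B$ is $D(V)$ for a unique $B$-linear representation $V$.*

*Proof.* Uniqueness is (2). For cofinite $J\subset B$, the module $M_B/J$ is étale. Indeed, the image of $R$ in $B/J$ is finite over $\mathbb Z_p$, and a $\mathbb Z_p$-order containing this image, together with $N$, generates an étale lattice. The cofinite ideals of $B$ have zero intersection, by Krull's theorem. By Lemma 5, it suffices to show that $\mathbb V(M_B)$ is finite projective and that $\widetilde M_B=\mathbb V(M_B)\otimes_BA_B$. Continuity of the Galois action then follows as in Step 2.

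**A norm on $B$.** Write $R$ as a quotient of $\mathcal O_L[[Y_1,\dots,Y_r]]$, with $L/\mathbb Q_p$ finite unramified. The images of the $Y_i$ in $B$ are topologically nilpotent. So for some $\rho<1$ and some extra variables $Z$, the map to $B$ extends to a surjection $L\langle Y/\rho,Z\rangle\to B$. In the quotient norm, elements of $R$ have norm at most $1$, and elements of $\mathfrak n$ have norm less than $1$.

**Fixed generators.** Let $\widetilde{\mathbf A}^\dagger$ be the ring of $y\in W(C)$ with $|y|_t<\infty$ for some $t$. Put
$$\Lambda_1=\Lambda\otimes_{\mathbf A_K^\dagger}\widetilde{\mathbf A}^\dagger,\qquad N_1=N\otimes_{\mathbf A_K^\dagger}\widetilde{\mathbf A}^\dagger.$$
Since $\Lambda/\mathfrak n\Lambda=(R/\mathfrak n)\otimes_{\mathbb F_p}(\mathbf A_K^\dagger/p)$, the quotient $N_1/\mathfrak nN_1$ is a finite-dimensional $C$-vector space with bijective Frobenius. By Lang's theorem it has a fixed basis. Lift this basis and append generators of $\mathfrak nN_1$. We obtain generators $e=(e_1,\dots,e_m)$ of $N_1$ with $\varphi(e)=eF$ and $F-1\in\mathrm M_m(\mathfrak n\Lambda_1)$.

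Every $y\in\widetilde{\mathbf A}^\dagger$ satisfies $|y|_t\le|y|_{t_0}^{t_0/t}$ for $t\ge t_0$, so $\limsup_{t\to\infty}|y|_t\le1$. The same termwise estimate gives this bound for series in $\Lambda$, and hence for all elements of $\Lambda_1$. Thus $|F-1|<1$ over $A'_B$ once $s$ is large, and for large $s$ the $e_i$ also generate $\widetilde M_B$. Lemma 4 gives fixed generators $eU$, that is, a $\varphi$-compatible surjection $\pi:A_B^m\to\widetilde M_B$.

**Constant relations.** Identify $A$ with $c_0(\Sigma)$, and let $z\in\ker\pi$ have coordinates $z_\sigma\in B^m$. For cofinite $J$, (3) shows that $\pi\bmod J$ is obtained by tensoring a map $(B/J)^m\to\mathbb V(M_B/J)$ with $A$. Hence $\pi(z_\sigma)\in J\widetilde M_B$ for every such $J$. Since $\widetilde M_B$ is a summand of a finite free $A_B$-module, taking coordinates gives $\pi(z_\sigma)=0$.

It follows that $\ker\pi=c_0(\Sigma,P)$ with $P=B^m\cap\ker\pi$. Therefore
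$$\widetilde M_B=V\widehat\otimes A=V\otimes_BA_B,\qquad V=B^m/P.$$
The algebra $A_B$ is faithfully flat over $B$, because $c_0(\Sigma,-)$ is exact and faithful on finite modules. So $V$ is projective. Finally, $V=\mathbb V(M_B)$ by Lemma 3. ∎
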